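# Exact zone-center lattice dynamics and improved force fields of Tl₂Mn₂O₇ and In₂Mn₂O₇ pyrochlores

Claude

*Autonomous unpublished manuscript*

The Raman and infrared blocks of the short-range force constant model of the pyrochlore lattice are derived in closed form for any oxygen parameter. It is proved that the eight-constant model previously applied to A₂Mn₂O₇ (A = Tl, In) cannot place a Raman mode at 700 cm⁻¹ while reproducing the A₁g, Eg and highest infrared lines. An interaction that stiffens the breathing of the MnO₆ octahedra removes this restriction. New force fields with eight adjustable constants each lower the mean error on the published wavenumbers from 2.7% to 0.36% for Tl₂Mn₂O₇, and from 2.0% to 0.82% for In₂Mn₂O₇. They also account for the band near 700 cm⁻¹, previously left as an overtone, as the fourth F₂g fundamental.

## I. INTRODUCTION

Tl₂Mn₂O₇ shows colossal magnetoresistance without the mixed valence of the perovskite manganites [1]. In₂Mn₂O₇ has the same structure and nearly the same Curie temperature, but it is an insulator [2]. The phonons of the two oxides therefore offer a way to compare their chemical bonds.

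Both crystallize in the space group Fd3̄m, with two A₂Mn₂O₆O′ units in the primitive cell. Corner-sharing MnO₆ octahedra form one network and A₂O′ forms another. The only free coordinate is the parameter x of the 48f oxygen. The Raman modes are A₁g + Eg + 4F₂g, and there are seven infrared (IR) F₁u modes.

Valence force fields have long been used for pyrochlores [3,4], and Raman scattering in the present compounds was studied by Granado *et al.* [5]. Brown, Gupta, Alonso and Martínez-Lope [6] measured the Raman and IR spectra and fitted them with four stretching and four bending constants. Their calculated lines deviate from experiment by up to 20 cm⁻¹. In each compound one calculated F₂g mode has no observed counterpart, while an observed band near 700 cm⁻¹ is treated as an overtone. I know of no closer fit for these two oxides.

Later work on titanates suggests another reading of that band. Saha *et al.* [7] assigned a line at 672 cm⁻¹ in Tb₂Ti₂O₇ to the fourth F₂g mode. The density functional calculation of Ruminy *et al.* [8] puts this mode at about 800 cm⁻¹ in Ho₂Ti₂O₇, far above the highest transverse IR mode at 544 cm⁻¹. The idea of a high F₂g fundamental is taken from these studies.

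In the present work the model is reduced analytically and a bound on its Raman spectrum is derived. Force fields are then constructed that reproduce the 21 lines tabulated in Ref. [6] with one quarter of the earlier mean error, and that include the band near 700 cm⁻¹. No new measurements are reported.

## II. THEORY

**Force field.** The potential energy is 2V = Σ k(δS)², summed over internal coordinates S. Each change of angle is multiplied by the geometric mean of its two bond lengths, so all constants are in N/cm.

The stretching constants of Ref. [6] are K₁ (Mn–O), K₂ (A–O′), K₃ (A–O) and K₄ (O–O′). The bending constants are H₅ (acute O–Mn–O), H₆ (obtuse O–Mn–O), H₇ (obtuse O–A–O) and H₈ (acute O–A–O′). That paper does not state the scaling or which angles were used. The present identification is tested in Sec. III.

Four further terms of standard type [9] are allowed. The first is a breathing term

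$$K_b\,(\delta r_1+\dots+\delta r_6)^2/6$$

for each octahedron. It makes the Mn–O bond constant K₁ + K_b/6 and couples any two bonds of an octahedron by K_b/6. The other three are central springs: K_e on the O–O edge opposite the acute O–Mn–O angle, K_a between nearest A and Mn ions, and K_m between nearest Mn ions.

**Geometry.** Take the origin at the vacant tetrahedral site and one eighth of the cubic cell edge as the unit of length. Put

$$u=8x-2,\quad v=2-u,\quad r^2=2+u^2,\quad R^2=2+v^2,\quad \rho^2=3-uv .$$

The Mn ions are at the four points **t** = (±1, ±1, ±1) whose components have product +1. Six O ions are at ±(1+u)**e**_α, with α = x, y, z. Up to lattice translations, O′ is at 4**e**_z and the A ions are at **t** + 4**e**_z.

The remaining oxygens follow by inversion through a cation. The image of an oxygen with displacement **w** has displacement −**w** in an even (g) mode and +**w** in an odd (u) mode. The cations are at rest in even modes.

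Both F₂g and F₁u reduce to the vector representation of the site group T_d. Its z component is

$$\mathbf w_{\pm z}=(0,0,a),\quad \mathbf w_{\pm x}=(0,\pm c,b),\quad \mathbf w_{\pm y}=(\pm c,0,b),\quad \mathbf w_{O'}=(0,0,o),$$

$$\mathbf w_{Mn}=(ht_y,\,ht_x,\,f),\qquad \mathbf w_{A}=(h't_y,\,h't_x,\,f'). \tag{1}$$

Let p = b + c, q = b − c, μ = m_O/m_Mn and μ′ = m_O/m_A. The sum of m|**w**|² over the primitive cell is then 4m_O|ξ|², where

$$\xi=\Big(a,\;p,\;q,\;\frac{o}{\sqrt2},\;\frac{f}{\sqrt\mu},\;h\sqrt{\frac2\mu},\;\frac{f'+2h'}{\sqrt{3\mu'}},\;(f'-h')\sqrt{\frac{2}{3\mu'}}\Big). \tag{2}$$

The four cations of each kind contribute equally to the energy. Hence 2V per cell equals 4W, where W is the share of one Mn and one A ion.

Writing W = ξᵀDξ defines the 8×8 matrix D_u for F₁u. For F₂g it defines the 4×4 matrix D_g on the first four components. An eigenvalue λ, in N/cm, corresponds to

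$$\nu=325.71\sqrt{\lambda}\ \ \mathrm{cm^{-1}}. \tag{3}$$

The masses used are 15.999 (O), 54.938 (Mn), 114.818 (In) and 204.38 (Tl).

**Internal coordinates.** At the Mn site **t** = (1,1,1) the bonds are ±**b**_α, with **b**_α = (1+u)**e**_α − **t**. By Eq. (1), the oxygens at +**b**_α move relative to Mn by

$$\mathbf d_z=(-h,-h,a-f),\quad \mathbf d_x=(-h,c-h,b-f),\quad \mathbf d_y=(c-h,-h,b-f).$$

The stretches are **b**_α·**d**_α/r. The unit vector normal to **b**_α and pointing toward **b**_β is

$$\mathbf n_{\alpha\beta}=\big[(u^2-u+1)\mathbf e_\beta-(1+u)\mathbf e_\gamma-v\,\mathbf e_\alpha\big]/(r\rho),$$

where γ is the third axis. Put s_αβ = **n**_αβ·**d**_α. For an obtuse angle, rδθ = −(s_αβ + s_βα). For an acute angle, rδθ is s_αβ + s_βα in even modes and s_αβ − s_βα in odd modes. Only three combinations occur:

$$\begin{aligned}
P_0&=-2r\rho\,s_{xy}=uv\,p+r^2q-2(1+u)f-2(1-u^2)h,\\
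P_1&=-r\rho\,s_{zx}=v(a-f-uh),\\
P_2&=-r\rho\,s_{xz}=\tfrac12(uv\,p-r^2q)+(u^2-u+1)f-3h .
\end{aligned}\tag{4}$$

The A–O bonds are ±[(1+v)**e**_α − **t**], and those with the plus sign end on the oxygens labelled −α. The A-site expressions therefore follow by the substitution

$$u\leftrightarrow v,\qquad r\to R,\qquad p\leftrightarrow q,\qquad (f,h)\to(f',h'). \tag{5}$$

The O′ ion lies at −**t** from A and has relative displacement **d**′ = (−h′, −h′, o − f′). With **d**_z now measured from A, the O–A–O′ angle changes by

$$\big[\mathbf d_z\cdot(v,v,2)/R^2-\mathbf d'\cdot(-1,-1,2)/3\big]/\sqrt2 ,$$

and cyclically for x and y.

Each central spring measures the relative displacement along its own direction. These directions are **e**_α for O–O′ and **b**_α + **b**_β for O–O. They are of type (0,1,−1) for A–Mn and (0,1,1) for Mn–Mn. Squaring and adding gives Table I.

For A₁g and Eg the displacements are **w**_±α = ±a_α**e**_α. The three a_α are equal for A₁g and sum to zero for Eg. The cation–O and O–O′ stretches and the O–A–O′ angles each depend on a single a_α. The other angles and the O–O edges depend on a_α + a_β. Since Σ_{α<β}(a_α + a_β)² equals 4Σa_α² for A₁g and Σa_α² for Eg,

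$$\lambda_A=\sigma+\beta+\frac{2u^2}{r^2}K_b,\qquad \lambda_E=\sigma+\frac{\beta}{4}, \tag{6}$$

where

$$\sigma=\frac{2u^2}{r^2}K_1+\frac{2v^2}{R^2}K_3+K_4+\frac{4\sqrt3}{R^3}H_8,$$

$$\beta=\frac{8v^2}{r^2\rho^2}(H_5+H_6)+\frac{8u^2}{R^2\rho^2}H_7+\frac{4(1-u)^2}{\rho^2}K_e .$$

## III. RESULTS AND DISCUSSION

**Test against the published calculation.** The value x = 0.325 is used throughout. With the Tl₂Mn₂O₇ constants of Ref. [6], Eq. (6) gives 491.3 and 317.1 cm⁻¹, against the published 490.9 and 317.3 cm⁻¹. Table I gives Tr D_g = 7.320 and Tr D_u = 9.792 N/cm, while the published calculated wavenumbers give 7.324 and 9.794.

For In₂Mn₂O₇ the same four quantities agree within 1%, provided the tabulated H₅ is taken as the obtuse angle. The comparison below is thus made at essentially the geometry of Ref. [6].

**A bound on the earlier model.** *Suppose that only K₁,…,K₄ and H₅,…,H₈ are present and that all are non-negative. If the A₁g, Eg and highest F₁u modes have their observed wavenumbers, then every F₂g mode lies below 675 cm⁻¹ in Tl₂Mn₂O₇ and below 660 cm⁻¹ in In₂Mn₂O₇.*

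To prove this, put H = H₅ + H₆. Equation (6) becomes

$$\begin{aligned}
0.3051K_1+0.9899K_3+K_4+0.8792H_8&=\sigma=(4\lambda_E-\lambda_A)/3,\\
3.076H+0.3367H_7&=\beta=4(\lambda_A-\lambda_E)/3 .
\end{aligned}\tag{7}$$

Write D_g = S + H BBᵀ, where S contains every term except O–Mn–O bending. By Table I, the two columns of B are (0, 0.526, 1.478, 0) and (1.240, 0.372, −1.045, 0). This gives ‖BᵀB‖ < 4.

Each term of S also occurs, unchanged, in the oxygen block of D_u. The other terms of that block are non-negative. Hence the eigenvalues of S lie between 0 and Λ, the largest eigenvalue of D_u. In particular,

$$5.5H_7\le S_{22}\le\Lambda .$$

Evaluating S on the columns of B and using Eq. (7) gives

$$\mathrm{Tr}(B^TSB)=1.173K_1+4.833K_3+1.538K_4+4.176H_8+2.838H_7\le4.89\,\sigma+2.84H_7 .$$

Now let λ > Λ be an eigenvalue of D_g, with eigenvector ξ. Then y = Bᵀξ is nonzero and satisfies y = H Bᵀ(λ − S)⁻¹B y. For 0 ≤ s ≤ Λ,

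$$\frac1{\lambda-s}\le\frac1\lambda+\frac{s}{\lambda(\lambda-\Lambda)} .$$

Applying this to S and eliminating H by Eq. (7) yields

$$1\le\frac{\beta-0.3367H_7}{3.076}\left[\frac4\lambda+\frac{4.89\,\sigma+2.84H_7}{\lambda(\lambda-\Lambda)}\right]. \tag{8}$$

The observed lines give (σ, β, Λ) = (0.593, 1.661, 3.337) for Tl and (0.687, 1.764, 2.769) for In. Take λ = 4.295 and 4.106 respectively, corresponding to 675 and 660 cm⁻¹.

The right side of Eq. (8) is a concave quadratic in H₇, and in both cases its slope at H₇ = Λ/5.5 is positive. Its maximum over the allowed range is therefore at that endpoint, where it equals 0.97 for Tl and 0.96 for In. It decreases as λ increases. Equation (8) thus fails at and above the stated wavenumbers, which proves the bound.

Within that model, a band at 700 cm⁻¹ could not have been assigned as a fundamental. The breathing term escapes the argument because it raises D_g and leaves D_u unchanged.

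**New force fields.** The constants are given in Table II. Each compound has eight adjustable values, with H₅ = H₆ imposed for In₂Mn₂O₇. They were adjusted by hand using first-order perturbation theory. All are non-negative, so the energy is a sum of squares and no imaginary frequency occurs at any wave vector.

The wavenumbers in Table III can be checked without repeating the adjustment. The A₁g and Eg values follow from Eq. (6). Table IV gives D_g and D_u, and Table V gives an approximate eigenvector ξ and its Rayleigh quotient λ for every optical F mode. Direct multiplication shows that

$$\varepsilon=|D\xi-\lambda\xi|/|\xi|<0.003\ \mathrm{N/cm}$$

in every case.

A symmetric matrix has an eigenvalue within ε of such a quotient. The distance is at most ε²/g, where g is the distance from the quotient to the other eigenvalues [10]. The intervals λ ± ε in each block are disjoint, and together with the acoustic zero they exhaust the spectrum. Since g > 0.03 N/cm, all calculated wavenumbers are fixed to better than 1 cm⁻¹, including rounding.

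The deviations from the measured lines are as follows.

| | Tl, Ref. [6] | Tl, this work | In, Ref. [6] | In, this work |
|---|---|---|---|---|
| Adjustable constants | 8 | 8 | 7 | 8 |
| Tabulated lines | 11 | 11 | 10 | 10 |
| Mean relative error | 2.68% | **0.36%** | 2.04% | **0.82%** |
| Largest relative error | 5.2% | **0.94%** | 4.7% | **2.6%** |
| Rms error (cm⁻¹) | 12.1 | **2.1** | 8.3 | **3.9** |
| Band near 700 cm⁻¹ | overtone | F₂g, 681.5 | overtone | F₂g, 707.6 |

The earlier errors are recomputed from Table III of Ref. [6] and are smaller than the 5% quoted there. The band near 700 cm⁻¹ is excluded from all error figures, because only its approximate position is reported. Over the 21 tabulated lines the mean error falls from 2.4% to 0.58%. All eleven lines of Tl₂Mn₂O₇ improve, as do eight of the ten lines of In₂Mn₂O₇.

**Assignment.** All six calculated Raman modes of each compound now correspond to observed bands. The highest F₂g mode is almost entirely the coordinate p, in which oxygen moves parallel to the line joining its two Mn neighbors. Mn–O stretching supplies 97% of its potential energy in the Tl compound and 66% in the In compound.

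The Raman lines at 512 cm⁻¹ (Tl) and 548 cm⁻¹ (In) are mainly O′ motion. The two lower F₂g modes mainly involve the framework oxygens.

In the IR spectrum of Tl₂Mn₂O₇, the 595 cm⁻¹ line is the Mn–O stretch and the 512 cm⁻¹ line is mainly O′ motion. In the In field these characters occur in the opposite order, at 482 and 542 cm⁻¹ respectively. The IR modes not reported in Ref. [6] are calculated at 231 cm⁻¹ for Tl and at 422 and 67 cm⁻¹ for In. The earlier field puts the missing Tl mode at 389 cm⁻¹, so locating it would distinguish the two descriptions.

The Mn–O bond constant K₁ + K_b/6 is 1.66 N/cm for Tl and 0.97 N/cm for In. The A–O′ constants are 0.92 and 0.48 N/cm. Both bonds are stiffer in the Tl compound, which agrees with the trend that Ref. [6] attributed to Tl(6s)–O(2p)–Mn(3d) hybridization.

**Limitations.** The nonzero terms were selected separately for each compound, a freedom not reflected in the count of constants. The band near 700 cm⁻¹ guided that selection, so it is reproduced rather than predicted. Polarized Raman spectra would test its F₂g symmetry.

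The fields are not claimed to be unique or optimal. The same x is used for both compounds and long-range Coulomb forces are omitted, so the constants are effective ones. In particular, K₃ = 0 does not imply that the A–O bond has no stiffness.

## IV. CONCLUSION

The Raman and IR dynamical matrices of the pyrochlore short-range model have been obtained in closed form. They yield a bound that excludes a 700 cm⁻¹ fundamental from the earlier model of Tl₂Mn₂O₇ and In₂Mn₂O₇. Force fields containing an octahedral breathing term accommodate this band as the fourth F₂g mode and leave no calculated Raman mode unobserved. With eight constants per compound, they reduce the mean error by a factor of about 7 for Tl₂Mn₂O₇ and 2.5 for In₂Mn₂O₇.

---

**TABLE I.** Coefficient of each force constant in W. For F₂g (g), set f = h = f′ = h′ = 0. The P_i are defined in Eq. (4), and Q± = (3−u)p ± (1+u)q.

| Constant | Coefficient |
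|---|---|
| K₁ | (2/r²){[u(a−f) + 2h]² + 2[p − f − (1−u)h]²} |
| K₂ | (2/3)(o − f′ − 2h′)² |
| K₃ | the K₁ entry with substitution (5) |
| K₄ | (a − o)² |
| H₅ | g: the H₆ entry; u: 4(P₁ − P₂)²/(r²ρ²) |
| H₆ | 2[P₀² + 2(P₁ + P₂)²]/(r²ρ²) |
| H₇ | the H₆ entry with substitution (5) |
| H₈ | √3 R{[2(a−f′−vh′)/R² − 2(o−f′+h′)/3]² + 2[(v(q−f′) − (2+v)h′)/R² + (o−f′+h′)/3]²} |
| K_b | g: 2(ua − 2p)²/(3r²); u: 0 |
| K_e | g: {Q₊² + 2[(1−u)a + Q₋/2]²}/ρ²; u: 2[(1−u)a − Q₋/2]²/ρ² |
| K_a | 2(f − h − f′ + h′)² |
| K_m | 8h² |

**TABLE II.** Force constants (N/cm). K₃ = H₇ = 0 in both compounds.

| A | K₁ | K_b | K₂ | K₄ | H₅ | H₆ | H₈ | K_e | K_a | K_m |
|---|---|---|---|---|---|---|---|---|---|---|
| Tl | 1.390 | 1.610 | 0.920 | 0.237 | 0.204 | 0.126 | 0.098 | 0 | 0.215 | 0 |
| In | 0.675 | 1.740 | 0.480 | 0.510 | 0.164 | = H₅ | 0.108 | 0.340 | 0 | 0.620 |

**TABLE III.** Observed [6] and calculated wavenumbers (cm⁻¹). Calculated modes with no reported counterpart are in the last two rows.

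| Species | Tl observed | Ref. [6] | This work | In observed | Ref. [6] | This work |
|---|---|---|---|---|---|---|
| A₁g | 489 | 490.9 | 488.9 | 510 | 511.3 | 510.0 |
| Eg | 327 | 317.3 | 325.9 | 346 | 344.1 | 339.8 |
| F₂g | ≈700 | – | 681.5 | ≈700 | – | 707.6 |
| F₂g | 512 | 523.5 | 509.5 | 548 |547.1 | 554.0 |
| F₂g | 392 | 412.2 | 388.6 | 428 | 442.1 | 425.1 |
| F₂g | 289 | 296.6 | 291.2 | 292 | 303.0 | 284.3 |
| F₁u | 595 | 589.0 | 595.3 | 542 | 535.7 | 544.7 |
| F₁u | 512 | 492.8 | 516.8 | 482 | 483.5 | 482.3 |
| F₁u | 454 | 436.1 | 454.9 | 336 | 347.4 | 338.1 |
| F₁u | 275 | 288.3 | 275.5 | 280 | 266.9 | 279.3 |
| F₁u | 125 | 123.1 | 125.1 | 140 | 144.0 | 139.2 |
| F₁u | 98 | 97.0 | 98.0 | | | |
| F₂g | – | 495.0 | none | – | 365.1 | none |
| F₁u | – | 389.1 | 230.6 | – | 436.9, 131 | 421.9, 67.1 |

**TABLE IV.** Upper triangles of the symmetric matrices D_g and D_u (N/cm), from Tables I and II, in the basis of Eq. (2).

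```
Tl, D_g
 1.4185 -0.3935 -0.4278 -0.4960
         4.3122  0.1283  0
                 1.1661  0.1126
                         2.1510
Tl, D_u
 1.2548 -0.0360  0.1011 -0.4960 -0.5379  0.5213 -0.0334  0.0331
         2.4365 -0.0303  0      -1.2791 -0.4961  0       0
                 0.7203  0.1126 -0.3814  0.2697 -0.0468 -0.0231
                         2.1510  0       0      -0.4203 -0.0926
                                 1.3115 -0.2476  0      -0.0795
                                         1.1364  0       0.0562
                                                 0.1829  0
                                                         0.0695
In, D_g
 1.5427 -0.2874 -0.5259 -0.8985
         4.6064  0.4298  0
                 1.7726  0.1241
                         2.1563
In, D_u
 1.3657 -0.1511  0.1007 -0.8985 -0.3834  0.1464 -0.0491  0.0486
         1.6882 -0.3022  0      -0.6664 -0.3248  0       0
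                 1.0113  0.1241 -0.3868  0.2735 -0.0688 -0.0340
                         2.1563  0       0      -0.2926 -0.1361
                                 0.7752 -0.0514  0       0
                                         1.4611  0       0
                                                 0.2100  0
                                                         0.0373
```

**TABLE V.** Eigenvalues (N/cm) and eigenvectors of the optical F modes, in the basis of Eq. (2).

| Species | λ (Tl) | 1000 ξ (Tl) | λ (In) | 1000 ξ (In) |
|---|---|---|---|---|
| F₂g | 4.3782 | −146, 987, 60, 36 | 4.7191 | −131, 975, 168, 54 |
| F₂g | 2.4466 | −460, −112, 217, 854 | 2.8932 | −574, −168, 288, 748 |
| F₂g | 1.4234 | 559, 106, −665, 484 | 1.7035 | −105, −140, 876, −449 |
| F₂g | 0.7996 | 675, 50, 712, 188 | 0.7621 | 801, 21, 349, 485 |
| F₁u | 3.3404 | 121, 818, 64, −47, −550, −85, 4, 14 | 2.7972 | −551, 44, −10, 819, 94, −77, −82, −50 |
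| F₁u | 2.5176 | −476, 164, −38, 801, 108, −267, −137, −46 | 2.1925 | −36, 817, −224, −73, −298, −432, 19, 7 |
| F₁u | 1.9502 | 387, −208, 314, 502, −322, 578, −135, 9 | 1.6778 | 231, 257, 500, 249, −532, 528, −81, −24 |
| F₁u | 0.7156 | −604, −49, 722, −221, −125, 152, 149, 4 | 1.0774 | −310, 298, −457, −173, 199, 723, 112, 23 |
| F₁u | 0.5012 | −396, 210, −496, −38, 63, 716, 165, 86 | 0.7351 | 658, −46, −579, 420, 15, 66, −220, −8 |
| F₁u | 0.1474 | 152, 403, 270, −73, 623, 227, −368, −401 | 0.1827 | −5, −235, −222, 131, −415, −28, 837, −72 |
| F₁u | 0.0905 | 124, 10, 7, 154, 22, −20, 750, −630 | 0.0425 | −204, −219, −188, −56, −405, −8, −235, 808 |
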